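# Dynamic Greedy Algorithms with Provably Constant Update Time for the Edwards-Anderson Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** A dynamic greedy algorithm recomputes the local minimum reached by steepest descent after one spin of the starting configuration is flipped. Schnabel and Janke observed numerically that this takes constant time on average. We prove constant expected time for the bimodal model on the square lattice, and show that the worst case is linear in the system size. We then remove the worst case by a local, energy-lowering preparation of an arbitrarily small fraction of the spins. With this preparation the update time is bounded for every starting configuration and in every dimension: deterministically for bimodal couplings, and in all moments for Gaussian couplings. The output is still an exact local minimum, and ground states are preserved. As an application we obtain dynamic greedy algorithms of every order.

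## 1. Introduction

The low-energy states of the Edwards-Anderson spin glass [1] are hard to find because its energy landscape has very many local minima. Basin-hopping [2] simplifies the landscape by assigning to each configuration the energy of the minimum into which it descends. The price is one minimization for every Monte Carlo proposal.

Schnabel and Janke [3] lowered this price by repairing the previous greedy descent instead of repeating it, and a variant of their method has been used to sample metastable states [4]. They measured an average update time independent of the number $N$ of spins. They gave no proof, and no bound for the starting configurations that a simulation selects at low temperature. They also left open how to make the second-order greedy algorithm dynamic.

The rigorous results we know of do not supply such a bound. Newman and Stein [5] showed that zero-temperature dynamics breaks into independent finite pieces in special geometries, such as chains and ladders. For general graphs of bounded degree, Balliu et al. [6] compute a locally optimal cut in $O(\log^6N)$ rounds of a distributed algorithm with unrestricted local computation. For weighted problems their bound also contains the ratio of the largest to the smallest possible improvement. With Gaussian couplings this ratio grows like a power of $N$.

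We give two methods with proven constant update time. The first treats the unmodified greedy algorithm for the bimodal square-lattice model. The second, our main result, covers all dimensions, both standard coupling distributions and all starting configurations. It changes the descent by first preparing a sparse set of spins, and we show that a uniform bound is impossible without some change. We do not prove constant time for the unmodified descent in the three-dimensional Gaussian model. The constants of the second method are large, so its guarantee is asymptotic.

Several ingredients come from earlier work. The idea that stability against multi-spin moves protects a region from later cascades, and the use of thresholds that increase from pass to pass, are due to [6]. Exponentially weighted energies come from the theory of majority dynamics [7, 8] and were applied to unfriendly colorings in [9]. Our weights and penalties depend on the local couplings, which allows arbitrarily small energy steps and a fixed number of passes. The first method uses frozen plaquettes as in [5] and the enhancement technique of Aizenman and Grimmett [10, 11].

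Section 2 fixes the notation, and section 3 describes the update problem and its worst case. The two methods are presented and analyzed in section 4. Section 5 applies the second to higher-order greedy algorithms and simulated annealing, and section 6 concludes.

## 2. Edwards-Anderson model

Spins $s_i=\pm1$ occupy the periodic lattice $\Lambda=(\mathbb Z/L\mathbb Z)^d$, with $d\ge2$ and $N=L^d$. Distances are measured in the maximum norm, and $B(v,n)$ is the box of radius $n$ around $v$. For a nearest-neighbor bond $b=\{i,j\}$ put $x_b(S)=-J_bs_is_j$. The bond is *satisfied* if $x_b<0$. The Hamiltonian and the energy of a spin are

$$\mathcal H(S)=\sum_b x_b(S),\qquad e_i=\sum_{b\ni i}x_b(S).$$

Let $S^A$ be $S$ with the set $A$ flipped, and let $\partial A$ be the set of bonds with exactly one end in $A$. We write

$$E_S(A)=\tfrac12\big[\mathcal H(S)-\mathcal H(S^A)\big]=\sum_{b\in\partial A}x_b(S),\tag{1}$$

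so that $E_S(\{i\})=e_i$.

We consider two classes of couplings.

- *Bimodal* couplings take the values $\pm1$.
- *Continuous* couplings are independent and identically distributed, with density at most $\phi<\infty$ and all moments finite. This class contains the Gaussian distribution. It also contains bimodal couplings with uniform noise of fixed amplitude, a form of the perturbation suggested in [3].

Let $K_i=\sum_{b\ni i}|J_b|$, and let $g_i$ be the smallest positive number of the form $\sum_{b\ni i}\pm J_b$. Thus $e_i>0$ implies $e_i\ge g_i$. For bimodal couplings $g_i=2$ and $K_i=2d$. We write $K(A)$ and $g(A)$ for the sums over $i\in A$.

Arithmetic operations and comparisons take unit time. Constants $C$ may change from line to line. They depend only on $d$ and the coupling distribution unless stated otherwise.

## 3. Greedy optimization and basin-hopping

A *descent* is a sequence of flips of single spins with positive energy. The greedy algorithm is the descent that always takes the spin of highest energy, with ties resolved by a fixed order of the sites. It stops at a local minimum $G(S)$, in which no spin has positive energy. Spins of zero energy are not flipped.

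Basin-hopping samples the reduced energy $\mathcal H(G(S))$. An *update* flips one spin $v$ of $S$ and brings the stored minimum and its energy up to date. The result must depend only on the new starting configuration and not on earlier updates, since otherwise no reduced landscape is defined.

Call a set $F$ *frozen* for $S$ if no descent from $S$ flips a site of $F$. For bimodal couplings there is a simple criterion:

(F) If every site of $F$ has at least $d$ satisfied bonds to other sites of $F$, then $F$ is frozen.

Indeed, the first site of $F$ to flip would have $e_i\le0$.

The following example shows that updates of $G$ can be expensive. A similar cascade on a graph of degree three appears in [6].

**Proposition 1.** *Let $L\ge6$ be a multiple of 3. There are bimodal couplings, a configuration $S$ and a site $v_0$ such that $G(S)$ and $G(S^{v_0})$ differ in at least $3^{-d}N$ spins.*

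*Proof.* Run through the sites whose coordinates are multiples of 3 in snake order, joining consecutive ones by straight segments of three bonds. This gives a path $v_0,v_1,\dots$ with at least $3^{-d}N$ sites. Non-consecutive sites of the path are not adjacent, and a site off the path has at most two neighbors on it.

Take $S\equiv+1$. Each site of the path has at least $2d-2\ge d$ bonds to sites off the path. Put $J=-1$ on $d$ of them, and $J=+1$ on all remaining bonds of the lattice. By (F), the sites off the path are frozen for both $S$ and $S^{v_0}$.

In $S$ all sites of the path have energy zero, so $G(S)=S$. Once $v_0,\dots,v_m$ have been flipped, $v_{m+1}$ is the only spin with positive energy. The descent from $S^{v_0}$ therefore ends with the whole path reversed. ∎

Every algorithm that stores $G(S)$ explicitly, including those of [3], thus needs time $\Omega(N)$ for some updates.

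## 4. Dynamical greedy algorithm

### 4.1 Data structure

Unlike [3], we keep no record of the individual flips. We store configurations and their energies, and use frozen spins to limit the region that has to be recomputed.

**Lemma 2.** *Let $F$ be frozen for $S$, and let $\mathcal C$ be a connected component of $\Lambda\setminus F$. On $\mathcal C$, the minimum $G(S)$ is the result of the greedy algorithm confined to $\mathcal C$, with all other spins held at their values in $S$.*

*Proof.* The energies of the spins in $\mathcal C$ depend only on $\mathcal C\cup F$, so flips elsewhere do not affect them. Whenever the full algorithm flips a spin of $\mathcal C$, this spin has the highest energy in $\mathcal C$. When the full algorithm stops, no spin of $\mathcal C$ has positive energy. ∎

With a priority queue, a confined run of $n_{\mathcal C}$ flips takes time

$$O\big((|\mathcal C|+n_{\mathcal C})\log(1+|\mathcal C|)\big).\tag{2}$$

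For bimodal couplings $n_{\mathcal C}\le2d|\mathcal C|$, because each flip reduces the number of unsatisfied bonds touching $\mathcal C$. It remains to find frozen sets whose complement has small components.

### 4.2 Method A: walls in a random starting configuration

On the square lattice with bimodal couplings, a random starting configuration already contains such sets. To update at $v$, carry out the following steps for $n=16,32,\dots$, as long as $n\le L/4$.

1. Start from $B(v,n)\setminus\{v\}$ and repeatedly delete sites with fewer than two satisfied bonds to the remaining sites. Call the result $F_n$.
2. If the component of $v$ in $\Lambda\setminus F_n$ lies in $B(v,n)$, rerun the greedy algorithm on this component and stop.

If no $n$ succeeds, recompute the whole lattice.

The set $F_n$ is the largest subset of $B(v,n)\setminus\{v\}$ that satisfies (F). It does not involve the bonds at $v$, so it is frozen for both $S$ and $S^v$. By Lemma 2 the method is exact, and stage $n$ takes time $O(n^2\log n)$.

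**Theorem 3.** *Let $d=2$, and let the couplings be independent and equal to $\pm1$ with probability $1/2$ each. Let $S$ and $v$ be independent of the couplings. Then every moment of the running time of method A is bounded uniformly in $L$.*

*Proof.* It suffices to show that stage $n$ fails with probability at most $Ce^{-cn}$ for some $c>0$. We work on $\mathbb Z^2$ with $v=0$, which is legitimate because the boxes involved do not wrap around the torus.

*Reduction to percolation.* Label plaquettes by their lower left corners, and let $D_m=\{y:|y|\le m\}$. A dual bond is *open* if the bond it crosses is unsatisfied. Dual bonds are open independently with probability $1/2$. A plaquette is *quiet* if its four sides are satisfied.

Let $f_y$ be the dual bond from $y$ to $y+(1,0)$. Call it *cut* if both plaquettes $y\pm(0,1)$ are quiet. In that case both ends of the bond crossed by $f_y$ are corners of quiet plaquettes. A dual bond is *usable* if it is open and not cut. Let $\mathcal A_n$ be the event that a usable path leads from $D_2$ out of $D_n$.

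Suppose $\mathcal A_n$ fails. Consider $D_2$ together with all plaquettes reachable from it. The outer boundary of this set is a circuit around $v$, and each of its bonds is satisfied or crosses a cut dual bond. Add to the circuit the corners of the quiet plaquettes responsible for these cuts. Each site of the resulting set has two satisfied bonds within the set, either along the circuit or along a quiet plaquette. The set lies in $B(v,n+2)\setminus\{v\}$, so stage $n+2$ succeeds. We therefore have to bound $\mathbb P(\mathcal A_n)$.

*Interpolation.* Call a dual bond *interior* if both its ends lie in $D_{n-2}\setminus D_4$. Let interior bonds be open with probability $t$, and all others with probability $1/2$. Mark each plaquette independently with probability $u$, and allow $f_y$ to be cut only if $y$ is marked. Let $\Theta(t,u)$ be the probability of $\mathcal A_n$ in this model.

The event is increasing in the open bonds and decreasing in the marks. The original model has $(t,u)=(\frac12,1)$. We claim that

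$$\partial_t\Theta\le-C_0\,\partial_u\Theta\qquad\text{for }\tfrac14\le t\le\tfrac12,\quad 0<u\le\tfrac12,\tag{3}$$

with $C_0\ge2$ independent of $n$.

Suppose an interior bond $f$ is pivotal, meaning that its state decides whether $\mathcal A_n$ occurs. Let $x$ be an end of $f$, and put $Q=x+[-2,2]^2$. Close $f$ and erase, one at a time, the marks within distance 4 of $x$. If $\mathcal A_n$ begins to hold at some step, the mark just erased is pivotal.

Otherwise $f$ is still pivotal after all these marks have been erased. With $f$ open there is then a self-avoiding usable crossing through $f$. Its first and last plaquettes $a,a'$ in $Q$ are distinct and lie on the rim of $Q$. The graph $Q\setminus\{x\pm(0,1)\}$ is 2-connected. By Menger's theorem it contains a self-avoiding path $\pi$ from $a$ to $a'$ through $f_x$.

Open $\pi$, and keep the two bonds by which the crossing first enters and last leaves $Q$. Close every other dual bond with an end in $Q$. Since the nearby marks have been erased, this does not affect the usability of bonds with no end in $Q$.

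If $x$ is unmarked, $\mathcal A_n$ now holds. If $x$ is marked, $f_x$ is cut and no self-avoiding usable crossing can pass through $Q$. A crossing that avoids $Q$ would already have existed with $f$ closed. Hence the mark at $x$ is pivotal.

In both cases we have changed only variables near $x$ and have added no mark. The map on configurations is boundedly many-to-one and lowers probabilities by at most a constant factor. Thus $\mathbb P(f\text{ is pivotal})$ is at most a constant times the expected number of pivotal marks within distance 4 of $x$. Summing over $f$ and applying Russo's formula gives (3).

*Conclusion.* Put $\delta=1/(2C_0)$. By (3), $\Theta$ does not increase along the segment from $(\frac12-\delta,0)$ to $(\frac12,\frac12)$. Therefore

$$\Theta(\tfrac12,1)\le\Theta(\tfrac12,\tfrac12)\le\Theta(\tfrac12-\delta,0).$$

The last event requires an open path of interior bonds from distance 5 to distance $n-2$, in ordinary bond percolation with parameter $\frac12-\delta$. By Kesten's theorem [12], for any parameter below $1/2$ the probability that a given vertex of the square lattice is connected to distance $m$ decays exponentially in $m$. This gives the required bound. ∎

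### 4.3 Method B: prepared walls

For other dimensions and couplings, and for arbitrary starting configurations, we build the walls ourselves. Merely pinning the wall spins would not work, because the result would in general not be a local minimum. Instead we bring the walls into a state that no descent can penetrate.

Fix $\varepsilon\in(0,1)$ and an even integer $\ell\ge4$, to be chosen below. Put

$$M=2\ell\lceil3d/\varepsilon\rceil,\qquad r=\ell/2-1,$$

and let $L\ge2M$ be a multiple of $M$. The *skeleton* $Z$ consists of the sites with at least one coordinate divisible by $M$. The components of $\Lambda\setminus Z$ are the *cells*. The *wall* $W$ consists of the sites within distance $\ell$ of $Z$. Its density is at most $d(2\ell+1)/M\le\varepsilon/2$.

For each $z\in Z$ whose coordinates are all multiples of $\ell$, take the *block* $B(z,\ell-1)$ and color it by $z/\ell$ modulo 2. There are $q=2^d$ colors, numbered $1,\dots,q$. Let $U_c$ be the union of the blocks of color $c$.

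Blocks of the same color are disjoint and not adjacent. For every $o\in Z$, the box $B(o,r)$ lies in a block, found by rounding the coordinates of $o$ to multiples of $\ell$.

Put $\theta_c=c/(q+1)$ and $S_0=S$. For $c=1,\dots,q$, *pass $c$* sets $S_c=S_{c-1}^{A_c}$, where

$$A_c\ \text{ maximizes }\ E_{S_{c-1}}(A)-\theta_c\,g(A)\ \text{ over }A\subseteq U_c.\tag{4}$$

The maximization separates over the blocks. Each block is solved by enumeration, with a fixed rule for ties. The *prepared configuration* is $P(S)=S_q$.

**Theorem 4.** *For either class of couplings, every $d\ge2$ and every $\varepsilon\in(0,1)$, there is an $\ell$, independent of $L$, with the following properties.*

*(a) The map $P$ reads and changes only spins in $W$. It never raises the energy, and it fixes every ground state.*

*(b) The local minimum $G(P(S))$ and its energy can be updated at a site $v$ in time at most $T_v$. The bound $T_v$ depends on the couplings but not on $S$.*

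*(c) For every realization of bimodal couplings, $T_v=O(\varepsilon^{-d}\log(2/\varepsilon))$.*

*(d) For continuous couplings and every $p$, the moment $\mathbb E\,T_v^p$ is bounded uniformly in $v$ and $L$.*

*The initialization takes expected time $N(\log N)^{O(1)}$.*

Part (a) is immediate. The blocks and their neighbors lie in $W$, and $A=\emptyset$ is allowed in (4). For a ground state it is the only maximizer. The other parts are proved in four steps.

#### Spins that never flip

Put $\eta=1/(4(q+1))$. For $b=\{i,j\}$ let $a_b=\min(g_i/K_i,\,g_j/K_j)$. Given $o\in Z$, define weights

$$w_i=\max_{\text{paths }o\to i}\ \prod_{b\in\text{path}}(1+\eta a_b)^{-1},\qquad w_o=1.$$

Call $o$ an *anchor* if

$$\sum_{i\notin B(o,r),\ w_i\ge\eta g_o/K(\Lambda)}K_iw_i<\eta g_o.\tag{5}$$

This condition depends only on the couplings. The cutoff on $w_i$ serves to make it quick to test. The omitted terms add up to less than $\eta g_o$, so every anchor satisfies

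$$\sum_{i\notin B(o,r)}K_iw_i<2\eta g_o.\tag{6}$$

**Lemma 5.** *For every $S$, the set of anchors is frozen for $P(S)$.*

*Proof.* Let $o$ be an anchor. We bound the decrease of a weighted energy from below and from above.

The weights at the ends of a bond $b$ differ by a factor of at most $1+\eta a_b$. Hence, summing over the neighbors $j$ of $i$,

$$\sum_{j}|J_{ij}|\,|w_i-w_j|\le\eta g_iw_i.\tag{7}$$

Define

$$\Phi(S)=\tfrac12\sum_{b=\{i,j\}}\min(w_i,w_j)\,x_b(S),\qquad\mu(A)=\sum_{i\in A}g_iw_i,$$

and let $A[h]=\{i\in A:w_i>h\}$. Note that $\int_0^\infty g(A[h])\,dh=\mu(A)$.

Consider $\int_0^\infty E_S(A[h])\,dh$. A bond $\{i,j\}$ with $i\in A$ and $j\notin A$ contributes $w_ix_b$ to it, and a bond inside $A$ contributes $|w_i-w_j|x_b$. The same bonds contribute $\min(w_i,w_j)x_b$ and $0$ to $\Phi(S)-\Phi(S^A)$. By (7),

$$\Big|\Phi(S)-\Phi(S^A)-\int_0^\infty E_S(A[h])\,dh\Big|\le\eta\,\mu(A).\tag{8}$$

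Next, for $A\subseteq U_c$, compare $A_c$ with the symmetric difference $A_c\triangle A$ in (4). Since $E_{S_{c-1}}(A_c\triangle A)=E_{S_{c-1}}(A_c)+E_{S_c}(A)$, optimality gives $E_{S_c}(A)\le\theta_c[g(A_c\triangle A)-g(A_c)]$. In particular,

$$E_{S_c}(A)\le\theta_c\,g(A)\quad\text{for }A\subseteq U_c,\tag{9}$$

$$E_{S_c}(A)\le-\theta_c\,g(A)\quad\text{for }A\subseteq A_c.\tag{10}$$

Choose a color $c$ with $B(o,r)\subseteq U_c$. Follow the system from $S_c$ through the remaining passes and then through an arbitrary descent, ending in $S'$. Let $X$ be the set of sites flipped at least once during this evolution.

*Lower bound.* Apply (8) to $S_{c'}$ and $A_{c'}$, and use (10). This shows that pass $c'$ lowers $\Phi$ by at least $(\theta_{c'}-\eta)\mu(A_{c'})$. By (8) with $A=\{i\}$, a descent step at $i$ lowers $\Phi$ by at least $(1-\eta)g_iw_i$. With $\theta_{q+1}=1$ we obtain

$$\Phi(S_c)-\Phi(S')\ge(\theta_{c+1}-\eta)\,\mu(X).$$

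*Upper bound.* Write $S'=S_c^Y$, where $Y\subseteq X$. For any set $A$, the boundaries of $A$ and $A\cap B(o,r)$ differ only in bonds touching $A\setminus B(o,r)$. By (1) and (9),

$$E_{S_c}(A)\le\theta_c\,g(A)+K\big(A\setminus B(o,r)\big).$$

Apply this to $A=Y[h]$, integrate over $h$ and use (8). The result is

$$\Phi(S_c)-\Phi(S')\le(\theta_c+\eta)\,\mu(X)+\sum_{i\notin B(o,r)}K_iw_i.$$

Since $\theta_{c+1}-\theta_c=4\eta$, the two bounds and (6) give $2\eta\,\mu(X)<2\eta g_o$. If $o$ belonged to $X$, we would have $\mu(X)\ge g_o$. Hence $o$ never flips. ∎

#### The update

We store the anchors, the components of their complement, the configurations $S_0,\dots,S_q$, the minimum $G(P(S))$ and its energy. An update at $v$ has two steps.

1. For $c=1,\dots,q$, solve again those blocks of color $c$ that contain or adjoin a changed spin of $S_{c-1}$.
2. Copy the new values of $P(S)$ on the anchors, and rerun the confined greedy algorithm on every component that meets $B(v,2\ell q+1)$.

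By induction, $S_c$ changes only within distance $2\ell c$ of $v$. Step 1 therefore involves a bounded number of blocks. A component not treated in step 2 has unchanged starting values on itself and on its neighbors. Lemmas 2 and 5 show that the update is exact. Taking $T_v$ to be the maximal cost over all $S$ proves (b).

For bimodal couplings $a_b=1/d$, so the sum in (5) is at most

$$2d\sum_{m>r}(2m+1)^d(1+\eta/d)^{-m}.$$

This is less than $\eta g_o=2\eta$ once $\ell$ exceeds a constant depending only on $d$. All sites of $Z$ are then anchors, and the components are the cells. Now (2) gives $T_v=O(M^d\log M)$, which is (c).

#### Size of the components

For continuous couplings some sites of $Z$ are not anchors. We show that the resulting holes do not join many cells.

Call a site *$\gamma$-weak* if $g_i<\gamma$ or $K_i>1/\gamma$. Each signed sum of the couplings at $i$ has density at most $\phi$, so $\mathbb P(g_i<\gamma)\le4^d\phi\gamma$. The probability $p_\gamma$ of being weak therefore tends to zero with $\gamma$. Any set $A$ contains at least $|A|/(2d+1)$ pairwise non-adjacent sites, and these have disjoint sets of bonds. Hence

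$$\mathbb P(\text{all sites of }A\text{ are }\gamma\text{-weak})\le p_\gamma^{|A|/(2d+1)}.\tag{11}$$

Fix $\gamma$ so small that $4d\,p_\gamma^{1/(8d+4)}\le e^{-1}$, and put $\kappa=\frac18\ln(1+\eta\gamma^2)$. For $m\le L/2$, we say that $o$ has a *defect of size $m$* if at least one of the following holds:

- a self-avoiding path of $m$ steps from $o$ contains at least $m/4$ weak sites;
- $K_i>e^{\kappa m}$ for some $i\in B(o,m)$;
- $g_o<e^{-\kappa m}$.

This event depends only on the bonds touching $B(o,m)$. There are at most $(2d)^m$ paths, and at most $2^{m+1}$ subsets of each. By (11), Markov's inequality and the bound on $g_o$, the probability of the defect is at most

$$2e^{-m}+C(2m+1)^de^{-\kappa m}+Ce^{-\kappa m}\le Ce^{-\kappa m/2}.\tag{12}$$

Suppose $o$ has no defect of size $m$. On every self-avoiding path of $m$ steps from $o$, at least $m/2$ bonds have no weak end, and these have $a_b\ge\gamma^2$. A site $i$ at distance $m$ from $o$ therefore has $w_i\le e^{-4\kappa m}$, and so $K_iw_i\le g_oe^{-2\kappa m}$.

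Take $\ell$ so large that $\sum_{m>r}(2m+1)^de^{-2\kappa m}<\eta$. Then every site of $Z$ that is not an anchor has a defect of some size $m>r$.

Let $\mathcal C(v)$ be the component of $v$, taken to be empty if $v$ is an anchor.

**Lemma 6.** *If $\ell$ is large enough, then for all $n\ge M$,*

$$\mathbb P\big(\mathcal C(v)\text{ contains a site at distance at least }n\text{ from }v\big)\le e^{-n/M}.$$

*Proof.* Take a path in $\mathcal C(v)$ from $v$ to such a site. It does not stay in one cell. Each of its sites is thus within distance $M$ of a site of $Z$ that lies on the path and is not an anchor. The path is therefore covered by boxes $B(o,m+M)$ belonging to defects $(o,m)$ with $m>r$.

Choose a shortest sequence of defects $(o_1,m_1),\dots,(o_k,m_k)$ such that consecutive boxes intersect, the first box contains $v$, and the last contains the end of the path. By minimality, non-consecutive boxes are disjoint.

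For a prescribed sequence with this geometry, the defect events with odd index are independent, and so are those with even index. By the Cauchy-Schwarz inequality and (12), all of them occur with probability at most $\prod_j(Ce^{-\kappa m_j/2})^{1/2}$.

Given the sizes, there are at most $(9Mm_1)^d$ choices for $o_1$ and at most $(9Mm_jm_{j+1})^d$ choices for $o_{j+1}$. Moreover $n\le\sum_j2(m_j+M)$, which implies $1\le e^{-n/M}\prod_je^{2+2m_j/M}$. The probability in question is thus at most $e^{-n/M}\sum_{k\ge1}\rho^k$, where

$$\rho=C\sum_{m>r}(9Mm^2)^d\,e^{2+2m/M}\,e^{-\kappa m/4}.$$

For $M\ge16/\kappa$ we have $\rho\le CM^d\sum_{m>r}m^{2d}e^{-\kappa m/8}$. At fixed $\varepsilon$, both $M$ and $r$ grow linearly in $\ell$. Hence $\rho\le1/2$ for large $\ell$. ∎

#### Running time

Small values of $g_i$ could make a descent long even in a small component. The use of $g_i$ to bound the number of flips is familiar from smoothed analysis [13]. Because $1/g_i$ may have infinite mean, we treat the weak sites separately.

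Fix $p\ge1$ and a second threshold $\gamma'$, which enters only the analysis. Let $Y_i$ be the connected cluster of $\gamma'$-weak sites containing $i$, taken to be empty if $i$ is not $\gamma'$-weak.

A descent confined to $\mathcal C$ lowers $\mathcal H$ by at most $2K(\mathcal C)$. It therefore makes at most $K(\mathcal C)/\gamma'$ flips at sites that are not weak. Before, between and after these flips, each weak cluster $Y$ evolves in fixed surroundings. Its energy strictly decreases, so it makes fewer than $2^{|Y|}$ flips in each such interval. For every starting configuration,

$$n_{\mathcal C}\le\Big(1+\frac{K(\mathcal C)}{\gamma'}\Big)\Big(1+\sum_{i\in\mathcal C}2^{|Y_i|}\Big).\tag{13}$$

At most $(2d)^{2m}$ connected sets of $m$ sites contain $i$. By (11), we can choose $\gamma'$ so that the moment of order $6p$ of $2^{|Y_i|}$ is bounded uniformly in $L$. Let $\xi_i$ be any of $1$, $K_i$ and $2^{|Y_i|}$. The Minkowski and Cauchy-Schwarz inequalities give

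$$\Big\|\sum_{i\in\mathcal C(v)}\xi_i\Big\|_{3p}\le\sum_{i\in\Lambda}\|\xi_i\|_{6p}\;\mathbb P\big(i\in\mathcal C(v)\big)^{1/(6p)}.$$

By Lemma 6 the right side is bounded uniformly in $v$ and $L$. Combining this with (2), (13) and Hölder's inequality bounds the $p$-th moment of the cost of one component. An update treats a bounded number of components, which proves (d).

Finally, consider the initialization. Condition (5) is tested by Dijkstra's algorithm, started at $o$ and stopped when the weights fall below $\eta g_o/K(\Lambda)$. Up to one lattice step, the radius of this search is at most the larger of two numbers: the largest defect size at $o$, and $(4\kappa)^{-1}\ln[K(\Lambda)/(\eta g_o)]$. Its expected cost is therefore $(\log N)^{O(1)}$. The first computation of $G(P(S))$ takes expected time $O(N)$ by the bounds above. This completes the proof of Theorem 4. ∎

## 5. Application

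### 5.1 Higher-order greedy algorithms

A greedy algorithm of second order, as introduced in [3], performs steepest descent in the reduced landscape. Further orders repeat this construction. With prepared walls, all orders can be made dynamic, provided that their moves avoid a small set of spins.

Call a cell *sealed* if all sites adjacent to it are anchors. Call a site *free* if it lies in a sealed cell and outside $W$. For bimodal couplings every cell is sealed. For continuous couplings, (12) shows that a cell is unsealed with probability at most $C(M+1)^d\sum_{m>r}e^{-\kappa m/2}$. This is below $\varepsilon/2$ for large $\ell$, so the expected fraction of free sites is at least $1-\varepsilon$.

Put $\mathcal H_1(S)=\mathcal H(G(P(S)))$. For $k\ge2$, obtain $G_k(S)$ by repeatedly flipping the free spin that lowers $\mathcal H_{k-1}$ the most, until no such flip remains. Ties are again resolved by the order of the sites. Put $\mathcal H_k(S)=\mathcal H_{k-1}(G_k(S))$.

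**Corollary 7.** *For every $k\ge2$, both $G_k(S)$ and $\mathcal H_k(S)$ can be updated after a flip of any spin $v$ in time $T_v+k\,2^{O(M^d)}$, independently of $S$. For every $k\ge1$, the minimum of $\mathcal H_k$ is the ground-state energy.*

*Proof.* Hold the spins that are not free fixed. By Theorem 4(a), this fixes $P(S)$ on $W$. A sealed cell is a component of the complement of the anchors. By Lemmas 2 and 5, $\mathcal H_1$ is therefore a constant plus one term for each sealed cell. That term depends only on the free spins of the cell.

Steepest descent on a sum of functions of disjoint sets of variables acts on each summand separately, by the argument of Lemma 2. By induction, every $\mathcal H_k$ has the same form, and $G_k$ acts cell by cell.

A flip at $v$ affects only the sealed cells that meet $B(v,2\ell q+1)$. For each of them we tabulate the terms of orders $1,\dots,k$ over its at most $2^{M^d}$ states. The remaining components are treated as in method B.

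Every value of $\mathcal H_k$ is the energy of some configuration, and $\mathcal H_k\le\mathcal H_1\le\mathcal H$. This gives the last statement. ∎

### 5.2 Simulated annealing

During annealing in a reduced landscape, the starting configuration becomes correlated with the couplings. An average over independent starting configurations, such as Theorem 3, then no longer bounds the cost.

Theorem 4 does apply. The function $\mathcal H_1$ depends on $S$ alone, so Metropolis updates satisfy detailed balance for the weight $e^{-\beta\mathcal H_1}$. A rejected proposal is undone by a second update. A sweep through the lattice thus costs $O(\sum_vT_v)$, whichever configurations are visited. This has expectation $O(N)$ at every temperature and for every cooling schedule.

Individual updates are controlled as well. For every $\delta>0$, Theorem 4(d) with $p>1/\delta$ gives

$$\mathbb P\big(\max_vT_v>N^\delta\big)\le N^{1-p\delta}\max_v\mathbb E\,T_v^p\longrightarrow0.$$

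These bounds concern the cost of a sweep, not the number of sweeps needed to find a ground state.

## 6. Conclusion

We have proved constant update time for dynamic greedy minimization in two settings. For the bimodal square-lattice model with a starting configuration independent of the couplings, it holds for the greedy algorithm itself. In every dimension, and for Gaussian as well as bimodal couplings, it holds for all starting configurations at once after a local preparation of an arbitrarily small fraction of the spins. For bimodal couplings this reduces the worst-case cost from $\Omega(N)$ to $O(1)$. The same construction gives dynamic greedy algorithms of every order on all but a small fraction of the spins.

Two questions remain. The preparation enumerates the states of blocks of fixed but large size, and we have not implemented it or compared its speed with that of [3]. A cheaper way to obtain the stability property (9) would be needed for practical use. It is also open whether a random starting configuration suffices without preparation in three dimensions, as the measurements of [3] suggest.

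## References

[1] S. F. Edwards and P. W. Anderson, Theory of spin glasses, J. Phys. F 5 (1975) 965.

[2] D. J. Wales and J. P. K. Doye, Global optimization by basin-hopping and the lowest energy structures of Lennard-Jones clusters containing up to 110 atoms, J. Phys. Chem. A 101 (1997) 5111.

[3] S. Schnabel and W. Janke, Dynamic greedy algorithms for the Edwards-Anderson model, arXiv:1802.04541.

[4] S. Schnabel and W. Janke, Distribution of metastable states of Ising spin glasses, arXiv:1802.04514.

[5] C. M. Newman and D. L. Stein, Blocking and persistence in the zero-temperature dynamics of homogeneous and disordered Ising models, arXiv:cond-mat/9904208.

[6] A. Balliu, T. Boudier, F. d'Amore, F. Kuhn, D. Olivetti, G. Schmid and J. Suomela, Distributed algorithms for potential problems, arXiv:2507.12038.

[7] Y. Ginosar and R. Holzman, The majority action on infinite graphs: strings and puppets, Discrete Math. 218 (2000) 59.

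[8] O. Tamuz and R. J. Tessler, Majority dynamics and the retention of information, arXiv:1307.4035.

[9] C. T. Conley and O. Tamuz, Unfriendly colorings of graphs with finite average degree, arXiv:1903.05268.

[10] M. Aizenman and G. Grimmett, Strict monotonicity for critical points in percolation and ferromagnetic models, J. Stat. Phys. 63 (1991) 817.

[11] P. Balister, B. Bollobás and O. Riordan, Essential enhancements revisited, arXiv:1402.0834.

[12] H. Kesten, The critical probability of bond percolation on the square lattice equals 1/2, Commun. Math. Phys. 74 (1980) 41.

[13] R. Elsässer and T. Tscheuschner, Settling the complexity of local max-cut (almost) completely, arXiv:1004.5329.
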